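\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Inverse theorems for the Clifford hierarchy]{$99\%$ inverse theorems at all levels of the Clifford hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We prove the $99\%$ inverse theorem for the Pauli uniformity norms
  of every order for generalized semi-Clifford unitaries, and a
  two-sided version of every order for arbitrary unitaries. It follows
  that the semi-Clifford gates in any level of the Clifford hierarchy
  can be tested with a number of queries independent of the number of
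  qudits.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Alon, Kaufman, Krivelevich, Litsyn, and Ron~\cite{AKKLR} showed that a
function on $\mathbf{F}_2^n$ almost all of whose $(k+1)$-fold
derivatives vanish must be close to a polynomial of degree at most
$k$. Eisner and Tao~\cite{ET} later classified the near-extremizers of
the Gowers norms on general abelian groups. Statements of this kind
are known as \textit{$99\%$ inverse theorems}, and this paper concerns
their analogues for unitary matrices.

Fix a prime $p$, set $X:=\mathbf{F}_p^n$ and $e(t):=e^{2\pi it}$, and
write $\tau:=p^{-n}\tr$ for the normalized trace on $\mathbf{C}^X$. The
\textit{Weyl operators} are given by
$W_{a,b}f(x):=e(a\cdot x/p)f(x+b)$ for $a,b\in X$. We write
$[A,B]:=ABA^{-1}B^{-1}$ and nest commutators to the right, so that
$[A_m,\dots,A_1]:=[A_m,[A_{m-1},\dots,A_1]]$. The \textit{Clifford
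  hierarchy} of Gottesman and Chuang~\cite{GC} is obtained by letting
$\mathcal{C}_0$ consist of the scalar unitaries and setting
\begin{equation*}
  \mathcal{C}_k:=\{U\text{ unitary}:[W_h,U]\in\mathcal{C}_{k-1}\text{ for all }h\in X^2\}.
\end{equation*}
Thus $\mathcal{C}_1$ consists of the multiples of Weyl operators and
$\mathcal{C}_2$ is the Clifford group. The higher levels, which are
central to fault-tolerant quantum computation, are not groups. Bu, Gu,
and Jaffe~\cite{BGJ} introduced the \textit{Pauli uniformity norms}
\begin{equation*}
  \|U\|_{P^{k+1}}:=\big(\mathbf{E}_{h_1,\dots,h_{k+1}\in X^2}\tau([W_{h_{k+1}},\dots,W_{h_1},U])\big)^{1/2^{k+1}},
\end{equation*}
for which the unitaries attaining the maximal value $1$ are exactly
those in $\mathcal{C}_k$. (We keep this name, although
\"Unal~\cite{Unal} has shown that the triangle inequality can fail
beyond order $4$.)

Must a unitary with $\|U\|_{P^{k+1}}$ close to $1$ be close to
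$\mathcal{C}_k$, uniformly in $n$? When $k=2$ this is a form of
Clifford testing, which goes back to Low~\cite{Low} and
Wang~\cite{Wang}; see also~\cite{Hinsche}. Bao, Bri\"et, Castro-Silva,
van Dordrecht, and Helsen~\cite{Bao} answered the question when $k=3$
and posed the problem of treating the higher levels. Their argument
needs $\mathcal{C}_{k-1}$ to be a group, and so it stops there.

Our first result answers the question at every level for a large class
of unitaries. A unitary is \textit{monomial} if it is a permutation
matrix times a diagonal matrix. Following Zeng, Chen, and
Chuang~\cite{ZCC}, a unitary $C_1MC_2$ with $C_1,C_2\in\mathcal{C}_2$ is
\textit{generalized semi-Clifford} if $M$ is monomial, and
\textit{semi-Clifford} if $M$ is diagonal.

\begin{theorem}\label{thm:gsc}
  Fix a prime $p$ and an integer $k\geq 2$. There exists $C=C_{p,k}$
  such that the following holds. If $U$ is a generalized semi-Clifford
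  unitary with $\|U\|_{P^{k+1}}\geq 1-\varepsilon$, then there exists a
  generalized semi-Clifford $V\in\mathcal{C}_k$ with
  $|\tau(V^*U)|\geq 1-C\varepsilon$.
\end{theorem}

For diagonal $U$ this is the classical theorem. The class in
Theorem~\ref{thm:gsc} also contains every reversible classical
circuit. On qubits it contains all of $\mathcal{C}_3$~\cite{BS} and of
$\mathcal{C}_4$~\cite{MSD,WZ}, though not all of
$\mathcal{C}_5$~\cite{dSL}.

Our second result applies to all unitaries, at the price of
differentiating in more directions. Let $x_1,\dots,x_k$ be independent,
each equal to $W_h$ or to $UW_hU^*$ with equal probability and with $h$
uniformly random, and set
\begin{equation*}
  \Lambda_k(U):=\mathbf{E}\,|\tau([x_k,\dots,x_1])|^2.
\end{equation*}
Conditioned on $x_1$ being of the second kind and all the others being
of the first, this average is $\|U\|_{P^{k+1}}^{2^{k+1}}$. The
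unitaries with $\Lambda_k(U)=1$ are those for which the $W_h$ and the
$UW_hU^*$ generate, modulo scalars, a nilpotent group of class at most
$k-1$. We call the set of these $\mathcal{N}_k$. It is contained in
$\mathcal{C}_k$ and contains the set $\mathcal{S}_k$ of semi-Clifford
elements of $\mathcal{C}_k$.

\begin{theorem}\label{thm:nil}
  Fix a prime $p$ and an integer $k\geq 2$. There exists $C=C_{p,k}$
  such that, if $U$ is any unitary with $\Lambda_k(U)\geq 1-\varepsilon$,
  then there exists $V\in\mathcal{N}_k$ with
  $|\tau(V^*U)|\geq 1-C\varepsilon$.
\end{theorem}

The gates in $\mathcal{S}_k$ are of particular interest because they
can be implemented by one-bit teleportation~\cite{ZLC,ZCC}.
Theorem~\ref{thm:nil} lets us test for them without knowing the
Clifford factors $C_1$ and $C_2$.

\begin{corollary}\label{cor:test}
  Fix a prime $p$ and an integer $k\geq 2$, and let $\mathcal{A}$ be
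  $\mathcal{S}_k$ or $\mathcal{N}_k$. There exist $C=C_{p,k}$ and an
  efficient quantum algorithm making $O_{p,k}(1/\varepsilon)$ queries to
  an unknown unitary $U$ and its inverse that, with probability at
  least $0.9$, accepts if
  $\max_{V\in\mathcal{A}}|\tau(V^*U)|\geq 1-\varepsilon$ and rejects if
  $\max_{V\in\mathcal{A}}|\tau(V^*U)|\leq 1-C\varepsilon$.
\end{corollary}

At the fourth level, no mixed derivatives are needed. It is enough for
$U^*$ to have large norm of some order.

\begin{theorem}\label{thm:four}
  Fix a prime $p$ and an integer $\ell\geq 2$. There exists
  $C=C_{p,\ell}$ such that, if $U$ is any unitary with
  $\|U\|_{P^5}\geq 1-\varepsilon$ and
  $\|U^*\|_{P^{\ell+1}}\geq 1-\varepsilon$, then there exists
  $V\in\mathcal{C}_4$ with $|\tau(V^*U)|\geq 1-C\varepsilon$.
\end{theorem}

These results do not settle the problem of~\cite{Bao} in full: for
$k\geq 4$, we do not handle an arbitrary unitary about which only
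$\|U\|_{P^{k+1}}\geq 1-\varepsilon$ is known. The additional hypotheses
in Theorems~\ref{thm:nil} and~\ref{thm:four} are not automatic, since
He, Robitaille, and Tan~\cite{HRT} found permutations in
$\mathcal{C}_3$ whose inverses lie outside any prescribed level. Those
gates are covered by Theorem~\ref{thm:gsc}.

The proofs use only standard facts about Weyl operators, such as the
Stone--von Neumann theorem, except that Corollary~\ref{cor:test} also
uses a theorem of Leibman~\cite{Leibman}.

\subsection*{Asymptotic notation} We write $A\ll B$ or $A=O(B)$ when
$A\leq CB$ for a constant $C$ depending only on $p$ and the fixed
levels and degrees under discussion. A quantity is \textit{small} if it
is less than a sufficiently small positive constant of the same
kind. No constant ever depends on $n$.

\section{Preliminaries and an outline of the proofs}\label{sec:prelims}

Unless we say otherwise, we work in the group $G$ of unitaries on
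$\mathbf{C}^X$ modulo scalars. It carries the bi-invariant metric
\begin{equation*}
  d(A,B):=\min_{\theta\in\mathbf{R}}\|A-e(\theta)B\|_2=\big(2-2|\tau(A^*B)|\big)^{1/2},
\end{equation*}
where $\|A\|_2^2:=\tau(A^*A)$, and we set $|A|:=d(A,1)$. The Weyl
operators form an elementary abelian subgroup $F\leq G$. We will
frequently use the identities
\begin{equation}\label{eq:cocycle}
  [xx',y]=x[x',y]x^{-1}[x,y]\qquad\text{and}\qquad[x,yy']=[x,y]\,y[x,y']y^{-1},
\end{equation}
and the fact that $[x,y]$ is $2$-Lipschitz in each variable. Also, if a
nonnegative function $f$ on a finite group satisfies
$f(xx')\leq f(x)+f(x')+\eta$ for all $x$ and $x'$, then averaging over
the factorizations of a given element gives
\begin{equation}\label{eq:subadd}
  \max f\leq 2\,\mathbf{E}f+\eta.
\end{equation}

For $A\in G$ and $k\geq 1$, set
\begin{equation*}
  \delta_k(A):=\mathbf{E}_{P_1,\dots,P_k\in F}\big|[P_k,\dots,P_1,A]\big|,
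\end{equation*}
so that $\mathcal{C}_k$ is the zero set of $\delta_k$. Since
$\mathbf{E}_hW_hBW_h^*=\tau(B)I$ for every matrix $B$, we have
$\|U\|_{P^{k+1}}^{2^{k+1}}=\mathbf{E}|\tau([P_k,\dots,P_1,U])|^2$. Hence
$\|U\|_{P^{k+1}}\geq 1-\varepsilon$ implies
$\delta_k(U)\ll\sqrt{\varepsilon}$ by the Cauchy--Schwarz
inequality. In each of our theorems, the goal is to find a suitable $V$
with $d(U,V)\ll\sqrt{\varepsilon}$.

The next two lemmas are essentially contained in~\cite{Bao}. We include
proofs because we need them in a slightly different form.

\begin{lemma}\label{lem:basic}
  Let $A\in G$.
  \begin{enumerate}
  \item We have $d(A,F)\leq\max_{P\in F}|[P,A]|\leq 2\delta_1(A)$. In
    particular, $F$ is its own centralizer in $G$.
  \item For $k\geq 2$, we have
    $\delta_k(A)=\mathbf{E}_{P\in F}\delta_{k-1}(APA^{-1})$, and
    $\delta_k(C_1AC_2)=\delta_k(A)$ for all $C_1,C_2\in\mathcal{C}_2$.
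  \item Distinct elements of $\mathcal{C}_k$ are at distance at least
    $2^{-k}$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Expanding $A=\sum_h\widehat{A}(h)W_h$ gives
  \begin{equation*}
    \mathbf{E}_{P\in F}|\tau([P,A])|^2=\sum_h|\widehat{A}(h)|^4\leq\max_h|\widehat{A}(h)|^2.
  \end{equation*}
  So $\max_h|\widehat{A}(h)|\geq\min_P|\tau([P,A])|$, which is the first
  inequality of (1). The second follows from~\eqref{eq:cocycle}
  and~\eqref{eq:subadd}.

  For $P,P'\in F$ we have $[P',PA]=P[P',A]P^{-1}$, so $\delta_j$ is
  invariant under left multiplication by $F$ when $j\geq 1$. As
  $[P,A]=P\cdot AP^{-1}A^{-1}$, this gives the identity in (2). That
  identity shows that $\delta_k$ is invariant under right
  multiplication by $\mathcal{C}_2$, and it is clearly invariant under
  conjugation by $\mathcal{C}_2$.

  We prove (3) by induction, the case $k=0$ being vacuous. Let $A\neq B$
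  lie in $\mathcal{C}_k$. If $[P,A]\neq[P,B]$ for some $P\in F$, then
  $2d(A,B)\geq 2^{1-k}$. Otherwise $A^{-1}B$ centralizes $F$, so it is a
  nontrivial element of $F$ and $d(A,B)=\sqrt{2}$.
\end{proof}

We will refer to part (3) as \textit{separation}. It implies that
$\mathcal{C}_k$ is a finite subset of $G$.

\begin{lemma}\label{lem:integrate}
  Let $A\in G$, and let $P\mapsto R_P$ be a homomorphism $F\to G$ with
  $d(APA^{-1},R_P)\leq\alpha<1/p$ for all $P\in F$. Then there exists
  $B\in G$ with $d(A,B)\leq\alpha$ and $BPB^{-1}=R_P$ for all $P\in F$.
\end{lemma}
\begin{proof}
  The commutator of unitary lifts of $R_P$ and $R_{P'}$ is a scalar, and
  it is a $p$-th root of unity because $R_P^p=1$. It is within $4\alpha$
  of the commutator of lifts of $P$ and $P'$. Distinct $p$-th roots of
  unity are at least $4/p$ apart, so these two scalars are equal. Thus,
  lifting the images of the standard basis of $F$ to unitaries whose
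  $p$-th powers are $I$, we obtain operators satisfying the Weyl
  relations. By the Stone--von Neumann theorem, there exists $B_0\in G$
  with $B_0PB_0^{-1}=R_P$ for all $P$. Now $|[P,B_0^{-1}A]|\leq\alpha$ for
  all $P$, so by Lemma~\ref{lem:basic}(1) we may take $B=B_0P_0$ for some
  $P_0\in F$.
\end{proof}

\begin{corollary}\label{cor:round}
  Let $H$ be a subgroup of $G$ contained in $\mathcal{C}_k$, let
  $A\in G$, and suppose that
  $\alpha:=\mathbf{E}_{P\in F}d(APA^{-1},H)$ is small. Then there exists
  $B\in G$ with $d(A,B)\leq 2\alpha$ and $BFB^{-1}\subset H$.
\end{corollary}
\begin{proof}
  By~\eqref{eq:subadd}, each $APA^{-1}$ is within $2\alpha$ of some
  $R_P\in H$. Then $d(R_PR_{P'},R_{PP'})\leq 6\alpha$, so $P\mapsto R_P$ is
  a homomorphism by separation. Apply Lemma~\ref{lem:integrate}.
\end{proof}

We can now describe the proofs. The strategy of~\cite{ET,Bao} is to
round $UPU^{-1}$ to some $R_P\in\mathcal{C}_{k-1}$ by induction and then
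to integrate. When $\mathcal{C}_{k-1}$ is not a group, this meets two
difficulties. First, separation says nothing about $R_PR_{P'}$, so the
rounded map need not be a homomorphism. Second, the induction only
handles most $P$, and writing an exceptional $P$ as a product of two
typical ones does not place $R_P$ in $\mathcal{C}_{k-1}$.

For monomial unitaries, we overcome the first difficulty in
Section~\ref{sec:degree} with a notion of degree that behaves well
under products. The second would follow from a Schwartz--Zippel
argument if $R_P$ depended polynomially on $P$. The examples
of~\cite{HRT} show that the degree of this dependence can be
unbounded. In Section~\ref{sec:all}, we show that it becomes bounded
after a nonlinear change of variables on $F$. The change of variables
is a bijection, so it preserves the meaning of ``most''.

For Theorem~\ref{thm:nil}, we instead construct an increasing chain of
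genuine subgroups $H_j\subset\mathcal{C}_j$ imitating the upper central
series of $\langle F,UFU^{-1}\rangle$. The main point, proved in
Section~\ref{sec:series}, is a dichotomy: a candidate element of
$H_{j+1}$ either commutes with $UFU^{-1}$ modulo $H_j$ up to a very
small error, or is far from doing so. This keeps errors from
accumulating when elements are multiplied. We deduce
Theorem~\ref{thm:nil} and Corollary~\ref{cor:test} in
Section~\ref{sec:finish}, and prove Theorem~\ref{thm:four} in
Section~\ref{sec:four}.

\section{Monomial unitaries of bounded degree}\label{sec:degree}

For a map $f$ between abelian groups, set $\Delta_hf(x):=f(x+h)-f(x)$.
We say that $f$ has \textit{degree at most $D$} if all of its
$(D+1)$-fold derivatives vanish. The following facts are standard.

\begin{lemma}\label{lem:poly}
  Let $f$ and $g$ be maps between abelian groups.
  \begin{enumerate}
  \item If $f$ has finite domain, has degree at most $D$, and is not
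    identically zero, then it is nonzero on at least a
    $2^{-D}$-proportion of its domain.
  \item If $f$ and $g$ have degrees at most $D$ and $D'$, then $g\circ f$
    has degree at most $DD'$.
  \item If $f(x,y)$ has degree at most $D$ in each variable when the
    other is fixed, then it has degree at most $2D$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Part (1) is clear for constant $f$. Otherwise some $\Delta_hf$ is not
  identically zero, and $\Delta_hf(x)\neq 0$ forces $f(x)\neq 0$ or
  $f(x+h)\neq 0$, so we may induct on $D$.

  For (2), fix $x,h_1,\dots,h_N$ with $N=DD'+1$. For
  $\omega\in\{0,1\}^N$, Newton's formula gives
  \begin{equation*}
    f\Big(x+\sum_i\omega_ih_i\Big)=\sum_{|S|\leq D}\Big(\prod_{i\in S}\omega_i\Big)a_S
  \end{equation*}
  for some $a_S$ independent of $\omega$. Applying the same formula to
  $g$, with the $a_S$ as increments, writes
  $g(f(x+\sum_i\omega_ih_i))$ as a sum of terms that each involve at most
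  $DD'$ of the $\omega_i$. Its alternating sum over $\omega$ therefore
  vanishes.

  For (3), note that $\Delta_{(h,h')}$ is $\Delta_{(0,h')}$ plus a
  translate of $\Delta_{(h,0)}$. In the expansion of a $(2D+1)$-fold
  derivative, every term differentiates one of the variables more than
  $D$ times.
\end{proof}

Every monomial unitary has the form
\begin{equation*}
  M(\sigma,\phi)f(x):=e(\phi(x))f(\sigma(x))
\end{equation*}
for a permutation $\sigma$ of $X$ and a phase
$\phi:X\to\mathbf{R}/\mathbf{Z}$. Its image in $G$ determines $\sigma$,
and determines $\phi$ up to a constant. Direct computation gives
\begin{equation}\label{eq:product}
  M(\sigma,\phi)M(\sigma',\phi')=M(\sigma'\circ\sigma,\ \phi+\phi'\circ\sigma)
\end{equation}
and
\begin{equation}\label{eq:conj}
  M(\sigma,\phi)W_{a,b}M(\sigma,\phi)^{-1}=M\Big(\pi_b,\ \frac{a\cdot\sigma}{p}+\phi-\phi\circ\pi_b\Big),
\end{equation}
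where $\pi_b(x):=\sigma^{-1}(\sigma(x)+b)$. Since
$[W_{a,b},M(\id,\phi)]=M(\id,\Delta_b\phi)$, the diagonal unitary
$M(\id,\phi)$ lies in $\mathcal{C}_j$ if and only if $\phi$ has degree at
most $j$; compare~\cite{CGK}.

\begin{definition}
  Let $D\geq 1$. A monomial unitary $M(\sigma,\phi)$ has \textit{degree
    at most $D$} if $\sigma$ and $\phi$ do. A family
  $(M(\sigma_t,\phi_t))_{t\in T}$ indexed by a finite abelian group $T$
  has \textit{degree at most $D$} if $(t,x)\mapsto\sigma_t(x)$ and
  $(t,x)\mapsto\phi_t(x)$ have degree at most $D$ on $T\times X$.
\end{definition}

Weyl operators have degree at most $1$. By~\eqref{eq:product} and
Lemma~\ref{lem:poly}(2), a product of two monomial unitaries, or of two
families, of degree at most $D$ has degree at most $D^2$. Also, the
definition of $d$ gives
\begin{equation}\label{eq:hamming}
  \mathbf{P}_{x\in X}\big(\sigma(x)\neq\sigma'(x)\big)\leq\tfrac12\,d\big(M(\sigma,\phi),M(\sigma',\phi')\big)^2.
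\end{equation}
This yields a substitute for separation that survives taking products.

\begin{lemma}\label{lem:gap}
  Distinct monomial elements of $G$ of degree at most $D$ are at
  distance at least $2^{-D}$.
\end{lemma}
\begin{proof}
  If their permutations differ, apply Lemma~\ref{lem:poly}(1) to the
  difference of the permutations and use~\eqref{eq:hamming}. Otherwise
  their quotient is a nontrivial diagonal element of $\mathcal{C}_D$, and
  separation applies.
\end{proof}

A monomial element of $\mathcal{C}_j$ can have an inverse of very large
degree. The elements that we need to control are better behaved,
because their permutations have order dividing $p$.

\begin{lemma}\label{lem:degree}
  Let $j\geq 1$ and $R=M(\sigma,\phi)\in\mathcal{C}_j$. Then $\sigma$ has
  degree at most $j$. If $\sigma^p=\id$, then $R$ has degree $O(1)$.
\end{lemma}
\begin{proof}
  We induct on $j$, the case $j=1$ being clear. For $j\geq 2$, every
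  $RW_{a,b}R^{-1}$ lies in $\mathcal{C}_{j-1}$. Taking $b=0$
  in~\eqref{eq:conj} shows that $a\cdot\sigma$ has degree at most $j-1$
  for every $a$, which proves the first claim.

  Since $\pi_b^p=\id$, the inductive hypothesis applies to
  $RW_{0,b}R^{-1}$. Setting $\psi:=\phi\circ\sigma^{-1}$, we deduce that
  \begin{equation*}
    \phi\circ\pi_b-\phi=(\Delta_b\psi)\circ\sigma
  \end{equation*}
  has degree $O(1)$ for every $b$. If $\sigma^p=\id$, then
  $\sigma^{-1}=\sigma^{p-1}$ has degree $O(1)$. By
  Lemma~\ref{lem:poly}(2), every $\Delta_b\psi$ then has degree $O(1)$.
  Hence so do $\psi$ and $\phi=\psi\circ\sigma$.
\end{proof}

\section{Passing from most directions to all directions}\label{sec:all}

The next lemma deals with the second difficulty described in
Section~\ref{sec:prelims}. Its proof transports addition on $X$ along a
permutation and exploits the commutativity of the resulting law. For
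affine actions, this is the device behind the correspondence between
regular abelian groups and commutative rings in~\cite{CDS}; a similar
multiplication appears in~\cite{HRT}.

\begin{lemma}\label{lem:all}
  For all $j,D\geq 1$, there exists $c=c_{p,j,D}\in(0,\frac12)$ such that
  the following holds. Let $M$ be monomial, and suppose that $MPM^{-1}$
  has degree at most $D$ for every $P\in F$. If
  $MPM^{-1}\in\mathcal{C}_j$ for at least a $(1-c)$-proportion of
  $P\in F$, then $M\in\mathcal{C}_{j+1}$.
\end{lemma}
\begin{proof}
  Write $M=M(\sigma,\phi)$. Taking $b=0$ in~\eqref{eq:conj} shows that
  $\sigma$ has degree at most $D$. For $x,y\in X$, set
  \begin{equation*}
    x*y:=\sigma^{-1}(\sigma(x)+\sigma(y))\qquad\text{and}\qquad\kappa(x,y):=\phi(x)+\phi(y)-\phi(x*y).
  \end{equation*}
  We parametrize $F$ by $t=(a,y)\in X^2$ using the bijection
  $t\mapsto W_{a,\sigma(y)}$, and set $R_t:=MW_{a,\sigma(y)}M^{-1}$.
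  By~\eqref{eq:conj}, after adding the constant $\phi(y)$ to its phase,
  $R_t$ is represented by the monomial unitary with permutation and
  phase
  \begin{equation}\label{eq:family}
    x\mapsto x*y\qquad\text{and}\qquad x\mapsto\frac{a\cdot\sigma(x)}{p}+\kappa(x,y).
  \end{equation}

  By hypothesis (with $a=0$), both $x*y$ and $\kappa(x,y)$ have degree at
  most $D$ in $x$ for each fixed $y$. They are symmetric in $x$ and $y$,
  so they have degree at most $2D$ jointly by Lemma~\ref{lem:poly}(3).
  The map $(a,x)\mapsto a\cdot\sigma(x)$ has degree at most $2D$ by
  Lemma~\ref{lem:poly}(2). Thus~\eqref{eq:family} defines a family of
  degree at most $2D$.

  Fix $P_1,\dots,P_j\in F$. Since $R_t^{-1}=R_t^{p-1}$ in $G$, the
  commutator $[P_j,\dots,P_1,R_t]$ is a product of $O(1)$ copies of $R_t$
  and fixed Weyl operators. It is therefore represented by a family
  $M(\sigma_t,\phi_t)$ of degree at most some $D'=O(1)$. The commutator
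  is trivial in $G$ exactly when
  \begin{equation*}
    \sigma_t(x)-x=0\qquad\text{and}\qquad\phi_t(x)-\phi_t(0)=0
  \end{equation*}
  for all $x\in X$. For each fixed $x$, the left-hand sides have degree
  at most $D'$ in $t$, and they vanish whenever $R_t\in\mathcal{C}_j$. If
  $c<2^{-D'}$, they vanish identically by Lemma~\ref{lem:poly}(1). As
  $P_1,\dots,P_j$ were arbitrary, $R_t\in\mathcal{C}_j$ for every $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gsc}]
  By Lemma~\ref{lem:basic}(2), it suffices to show that, for every
  $k\geq 1$ and monomial $M$, there is a monomial $V\in\mathcal{C}_k$
  with $d(M,V)\ll\delta_k(M)$. The case $k=1$ is
  Lemma~\ref{lem:basic}(1). Let $k\geq 2$, and assume, as we may, that
  $\delta:=\delta_k(M)$ is positive and small. By induction and
  Lemma~\ref{lem:basic}(2), there are monomial $R_P\in\mathcal{C}_{k-1}$
  with
  \begin{equation*}
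    \mathbf{E}_{P\in F}d(MPM^{-1},R_P)\ll\delta.
  \end{equation*}
  Let $D$ be the degree bound from Lemma~\ref{lem:degree} with $j=k-1$,
  and let $c=c_{p,k-1,D^2}$ be as in Lemma~\ref{lem:all}. By Markov's
  inequality, there exists $S\subset F$ of density at least $1-c$ such
  that $d(MPM^{-1},R_P)\ll\delta$ for all $P\in S$.

  Let $P\in S$, and let $\sigma$ be the permutation of $R_P$. Since
  $|R_P^p|\ll\delta$, the permutation $\sigma^p$ moves at most an
  $O(\delta^2)$-proportion of $X$ by~\eqref{eq:hamming}. It has degree
  $O(1)$, so $\sigma^p=\id$ by Lemma~\ref{lem:poly}(1). Hence $R_P$ has
  degree at most $D$.

  As $S$ has density greater than $\frac12$, every $P\in F$ can be
  written as $P_1P_2$ with $P_1,P_2\in S$. Fix such a factorization and
  set $R'_P:=R_{P_1}R_{P_2}$. Then $R'_P$ has degree at most $D^2$ and
  $d(MPM^{-1},R'_P)\ll\delta$. Lemma~\ref{lem:gap} now shows that
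  $R'_PR'_{P'}=R'_{PP'}$ for all $P,P'\in F$ and that $R'_P=R_P$ for all
  $P\in S$. By Lemma~\ref{lem:integrate}, there exists $V\in G$ with
  $d(M,V)\ll\delta$ and $VPV^{-1}=R'_P$ for all $P\in F$.

  When $P=W_{a,0}$, the unitary $MPM^{-1}$ is diagonal, and so $R'_P$ is
  diagonal by~\eqref{eq:hamming} and Lemma~\ref{lem:poly}(1). The
  $W_{a,0}$ span the algebra of diagonal matrices. Thus $V$ normalizes
  this algebra, which means that it is monomial. Finally,
  Lemma~\ref{lem:all} gives $V\in\mathcal{C}_k$.
\end{proof}

\section{Obtaining an approximate central series}\label{sec:series}

We now turn to Theorem~\ref{thm:nil}. Fix $k\geq 2$ and $U\in G$, and
set $Q:=UFU^{-1}$. The symbol $\mathbf{E}_x$ will denote the average
over $x$ drawn uniformly from $F$ or from $Q$ with equal
probability. We assume throughout this section that
\begin{equation*}
  \delta:=\mathbf{E}_{x_1,\dots,x_k}\big|[x_k,\dots,x_1]\big|
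\end{equation*}
is small.

Let $0\leq j\leq k-2$, and let $H\subset\mathcal{C}_j$ be a subgroup of
$G$ normalized by $F$. Set
\begin{equation*}
  Y(H):=\{y\in G:yHy^{-1}=H\text{ and }[P,y]\in H\text{ for all }P\in F\}.
\end{equation*}
This is the preimage, in the normalizer of $H$, of the centralizer of
$FH/H$. So it is a group, and
$FH\subset Y(H)\subset\mathcal{C}_{j+1}$. We first show that
approximate solutions of the conditions defining $Y(H)$ are close to
exact ones.

\begin{lemma}\label{lem:Y}
  For all $g\in G$, we have
  \begin{equation*}
    d(g,Y(H))\ll\max_{z\in H}d(gzg^{-1},H)+\mathbf{E}_{P\in F}d([P,g],H).
  \end{equation*}
\end{lemma}
\begin{proof}
  Call the right-hand side $\alpha$; we may assume that it is
  small. By~\eqref{eq:cocycle} and~\eqref{eq:subadd}, we have
  $d([P,g],H)\leq 2\alpha$ for all $P\in F$. In particular, every element
  of $gFg^{-1}$ is within $2\alpha$ of the group $FH$. By
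  Corollary~\ref{cor:round}, there exists $y\in G$ with $d(g,y)\ll\alpha$
  and $yFy^{-1}\subset FH$. Each $[P,y]$ lies in $FH$ and is within
  $O(\alpha)$ of $H$, so it lies in $H$ by separation.

  It remains to show that $y$ normalizes $H$. We prove by induction on
  $i$ that $yzy^{-1}\in H$ for all $z\in H\cap\mathcal{C}_i$. This is
  trivial for $i=0$. For $i\geq 1$, set $w:=yzy^{-1}$ and choose $z'\in H$
  with $d(w,z')\ll\alpha$. Let $P\in F$ and $R:=yPy^{-1}$. Since
  $[P,z]\in H\cap\mathcal{C}_{i-1}$, the inductive hypothesis gives
  \begin{equation*}
    [R,w]=y[P,z]y^{-1}\in H.
  \end{equation*}
  We also have $[R,z']\in H$, because $R\in FH$. These two elements of
  $H$ are within $O(\alpha)$ of each other, and hence equal. Thus
  $w^{-1}z'$ centralizes $yFy^{-1}$, and so belongs to it. As
  $|w^{-1}z'|<\sqrt{2}$, we conclude that $w=z'$. This proves
  $yHy^{-1}\subset H$, and equality holds since $H$ is finite.
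\end{proof}

We call a product of at most $4^k$ elements of $F\cup Q$ a \textit{short
  word}. Every commutator $[x_m,\dots,x_1]$ with $m\leq k$ and
$x_i\in F\cup Q$ is one. The following lemma constructs one term of
the series from the previous one.

\begin{lemma}\label{lem:step}
  Let $H$ be as above, and suppose that $d(qzq^{-1},H)\ll\delta$ for all
  $q\in Q$ and $z\in H$. Then there is a group $H'$ with
  $H\subset H'\subset Y(H)$ such that
  \begin{enumerate}
  \item $d([q,y],H)\ll\delta$ for all $q\in Q$ and $y\in H'$,
  \item $H'$ is normalized by $F$, and $d(qyq^{-1},H')\ll\delta$ for all
    $q\in Q$ and $y\in H'$, and
  \item $d(g,H')\ll\delta+\mathbf{E}_xd([x,g],H)$ for every short word
    $g$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Write $Y=Y(H)$. For $y\in Y$ and $g\in G$, set
  \begin{equation*}
    \rho(y,g):=d([g,y],H)\qquad\text{and}\qquad\rho(y):=\max_{q\in Q}\rho(y,q).
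  \end{equation*}
  By hypothesis, conjugating an element of $H$ by a short word moves it
  to within $O(\delta)$ of $H$. So~\eqref{eq:cocycle} and the identity
  $[g,y]=g[g^{-1},y]^{-1}g^{-1}$ give
  \begin{equation}\label{eq:rho}
    \rho(y,gg')\leq\rho(y,g)+\rho(y,g')+O(\delta)\quad\text{and}\quad\rho(y,g)\leq\rho(y,g^{-1})+O(\delta)
  \end{equation}
  for short words $g$ and all $g'\in G$. Similarly,
  $\rho(y,Pg')=\rho(y,g')$ for $P\in F$, and
  $\rho(yy')\leq\rho(y)+\rho(y')$ for $y,y'\in Y$.

  We claim that there is a constant $c=c_{p,k}>0$ such that, for
  $y\in Y$,
  \begin{equation}\label{eq:dichotomy}
    \rho(y)\leq c\quad\text{implies}\quad\rho(y)\ll\delta.
  \end{equation}
  Suppose that $\rho(y)\leq c$, let $g$ be a short word, and set
  $\tilde{y}:=g^{-1}yg$. By~\eqref{eq:rho},
  \begin{equation*}
    d(\tilde{y},Hy)=\rho(y,g^{-1})\ll c+\delta.
  \end{equation*}
  Since $Hy\subset Y\subset\mathcal{C}_{k}$, separation shows that, for
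  $c$ small, the nearest element of $Y$ to $\tilde{y}$ lies in $Hy$.
  That is, $d(\tilde{y},Y)=\rho(y,g^{-1})$.

  We now bound this distance using Lemma~\ref{lem:Y}. As $y$ normalizes
  $H$, we have $d(\tilde{y}z\tilde{y}^{-1},H)\ll\delta$ for all $z\in H$.
  For $P\in F$, we have $[P,\tilde{y}]=g^{-1}[gPg^{-1},y]g$ and
  $gPg^{-1}=P[P^{-1},g]$, so that
  \begin{equation*}
    d([P,\tilde{y}],H)\leq\rho(y,[P^{-1},g])+O(\delta).
  \end{equation*}
  Lemma~\ref{lem:Y} and~\eqref{eq:rho} therefore yield
  \begin{equation}\label{eq:descent}
    \rho(y,g)\ll\delta+\mathbf{E}_{P\in F}\rho(y,[P,g]).
  \end{equation}
  Apply~\eqref{eq:descent} $k-1$ times, starting from $g=q\in Q$, and
  then use the trivial bound $\rho(y,g)\leq 2|g|$. This gives
  \begin{equation*}
    \mathbf{E}_{q\in Q}\rho(y,q)\ll\delta+\mathbf{E}_{q\in Q}\mathbf{E}_{P_1,\dots,P_{k-1}\in F}\big|[P_{k-1},\dots,P_1,q]\big|\ll\delta.
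  \end{equation*}
  The claim~\eqref{eq:dichotomy} now follows from~\eqref{eq:rho}
  and~\eqref{eq:subadd}.

  Set $H':=\{y\in Y:\rho(y)\leq c\}$. This contains $H$ by hypothesis. If
  $y,y'\in H'$, then $\rho(yy')\ll\delta$ by~\eqref{eq:dichotomy}, and so
  $yy'\in H'$. Being finite, $H'$ is a group. Part (1)
  is~\eqref{eq:dichotomy}. Part (2) follows from (1), the definition of
  $Y$, and the identity $xyx^{-1}=[x,y]y$.

  For (3), call the right-hand side $\alpha$ and assume, as we may, that
  it is small. Lemma~\ref{lem:Y} gives $y\in Y$ with $d(g,y)\ll\alpha$.
  Then $\mathbf{E}_{q\in Q}\rho(y,q)\ll\alpha$, so $\rho(y)\ll\alpha$
  by~\eqref{eq:rho} and~\eqref{eq:subadd}. Hence $y\in H'$.
\end{proof}

\section{Finishing the proof of Theorem~\ref{thm:nil}}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:nil}]
  In the notation of Section~\ref{sec:series}, the Cauchy--Schwarz
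  inequality gives $\delta\ll\sqrt{\varepsilon}$, and we may assume that
  this is small. Starting from $H_0:=\{1\}$ and applying
  Lemma~\ref{lem:step} $k-1$ times, we obtain groups
  $H_0\subset H_1\subset\dots\subset H_{k-1}$ with
  $H_j\subset\mathcal{C}_j$. Using part (3) of the lemma at each stage,
  \begin{equation*}
    \mathbf{E}_{q\in Q}d(q,H_{k-1})\ll\delta+\mathbf{E}_{q\in Q}\mathbf{E}_{x_1,\dots,x_{k-1}}\big|[x_{k-1},\dots,x_1,q]\big|\ll\delta.
  \end{equation*}
  By Corollary~\ref{cor:round}, there exists $V\in G$ with
  $d(U,V)\ll\delta$ and $Q':=VFV^{-1}\subset H_{k-1}$.

  Let $0\leq j\leq k-2$ and $y\in H_{j+1}$. For $P\in F$, we have
  $[P,y]\in H_j$ by construction. For $q'\in Q'$, the commutator $[q',y]$
  lies in the group $H_{k-1}$, and it is within $O(\delta)$ of $H_j$ by
  Lemma~\ref{lem:step}(1). So it too lies in $H_j$, by separation.

  Now let $x_1,\dots,x_k\in F\cup Q'$. Either $x_1$ and $x_2$ both lie in
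  $F$ and commute, or one of them lies in $H_{k-1}$. In both cases
  $[x_2,x_1]\in H_{k-2}$, and hence $[x_k,\dots,x_1]\in H_0$. Thus
  $V\in\mathcal{N}_k$.
\end{proof}

Next, we identify $\mathcal{S}_k$ inside $\mathcal{N}_k$. Here scalars
matter, so we work with actual unitaries. Let $\mathcal{P}$ be the
finite group generated by the Weyl operators. For a unitary $U$, define
$w_U$ on $\mathcal{P}^4$ by
\begin{equation*}
  w_U(P_1,P_2,P_3,P_4):=\big[[P_1,UP_2U^*],[P_3,UP_4U^*]\big],
\end{equation*}
and set $\beta(U):=\mathbf{E}\|w_U-I\|_2^2$.

For a map $f$ between groups, set $D_hf(x):=f(x)^{-1}f(xh)$. We will use
the following result of Leibman~\cite[Section 3]{Leibman}.

\begin{theorem}\label{thm:leibman}
  Let $\Gamma$ be a nilpotent group with lower central series
  $\Gamma=\Gamma_1\supset\Gamma_2\supset\cdots$. The maps from a given
  group to $\Gamma$ whose $i$-fold derivatives take values in $\Gamma_i$
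  for every $i\geq 1$ form a group under pointwise multiplication.
\end{theorem}

\begin{lemma}\label{lem:semi}
  Let $k\geq 2$. If $V\in\mathcal{S}_k$, then $V\in\mathcal{N}_k$ and
  $\beta(V)=0$. Conversely, if $V\in\mathcal{N}_k$ and $\beta(V)$ is small,
  then $V\in\mathcal{S}_k$.
\end{lemma}
\begin{proof}
  All of these conditions are invariant under multiplying $V$ by
  Clifford unitaries on either side. For the first claim, we may
  therefore take $V=M(\id,\phi)$ with $\phi$ of degree at most $k$. Each
  $W_h$ and $VW_hV^*$ is then a translation times a phase of degree at
  most $k-1$. The commutator of two such unitaries is diagonal, with
  phase of degree at most $k-2$, and each further commutator lowers the
  degree by one. This proves the claim.

  For the converse, let $\Gamma$ be generated by $\mathcal{P}$ and
  $V\mathcal{P}V^*$. It is nilpotent of class at most $k$ and is generated
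  by elements of order $p$, so its exponent divides $p^k$. Its image in
  $G$ lies in $\mathcal{C}_{k-1}$. Hence every nonidentity element of
  $\Gamma$, scalar or not, is at distance $\gg 1$ from $I$ in
  $\|\cdot\|_2$. It follows that $w_V=I$ outside an
  $O(\beta(V))$-proportion of $\mathcal{P}^4$. The map $w_V$ is a
  pointwise product of homomorphisms $\mathcal{P}^4\to\Gamma$ and their
  pointwise inverses, so its $(k+1)$-fold derivatives are trivial by
  Theorem~\ref{thm:leibman}. The proof of Lemma~\ref{lem:poly}(1) applies
  verbatim to such maps, and shows that $w_V=I$ everywhere.

  Thus the unitaries $[P,q]$, for $P\in\mathcal{P}$ and
  $q\in V\mathcal{P}V^*$, generate a commutative algebra.
  By~\eqref{eq:cocycle}, this algebra is invariant under conjugation by
  $\mathcal{P}$, so it is spanned by commuting Weyl operators. After
  multiplying $V$ on the left by a Clifford unitary, we may assume that
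  it consists of diagonal matrices. Since $[W_{a,0},q]$ is diagonal for
  all $a$, each $q$ is monomial. Since $[W_{0,b},q]$ is diagonal for all
  $b$, its permutation is a translation.

  Every translation occurs in this way, because $V\mathcal{P}V^*$ is
  irreducible. So the subgroup $VFV^{-1}$ of $G$ has exactly $p^n$
  diagonal elements. They commute in $G$ with all of $VFV^{-1}$, and hence
  with all translations, so they are the $W_{a,0}$. It follows that the
  $V^*W_{a,0}V$ are commuting multiples of Weyl operators, and there is a
  Clifford unitary $C$ with $CW_{a,0}C^*=V^*W_{a,0}V$ for all $a$. Then
  $VC$ is diagonal, as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:test}]
  Sample $x_1,\dots,x_k$, apply $[x_k,\dots,x_1]$ to half of a maximally
  entangled state, and measure whether that state is unchanged. This
  test fails with probability $1-\Lambda_k(U)$. When
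  $\mathcal{A}=\mathcal{S}_k$, also run the Hadamard test on a random
  value of $w_U$, which fails with probability $\beta(U)/4$. The
  controlled version of $w_U$ is obtained by controlling only its Weyl
  factors, so each trial uses $O(1)$ queries to $U$ and $U^*$.

  Let $r$ be the probability that a trial fails. Both tests always pass
  on $\mathcal{A}$, and the words involved are $O(1)$-Lipschitz in $U$, so
  $r\ll d(U,\mathcal{A})^2$. Conversely, suppose that $r$ is small.
  Theorem~\ref{thm:nil} gives $V\in\mathcal{N}_k$ with $d(U,V)^2\ll r$. When
  $\mathcal{A}=\mathcal{S}_k$, we also have $\beta(V)\ll r$, so that
  $V\in\mathcal{S}_k$ by Lemma~\ref{lem:semi}. Thus $r$ and
  $d(U,\mathcal{A})^2$ agree up to constant factors. For $C$ large enough,
  $O(1/\varepsilon)$ trials distinguish the two cases by the Chernoff
  bound.
\end{proof}

\section{The fourth level}\label{sec:four}

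At the fourth level, the first difficulty of Section~\ref{sec:prelims}
can be handled using the invariance of $\mathcal{C}_3$ under
multiplication by $\mathcal{C}_2$. The hypothesis on $U^*$ takes care of
the second.

\begin{proof}[Proof of Theorem~\ref{thm:four}]
  Set $Q:=UFU^{-1}$ and $\delta:=\delta_4(U)+\delta_\ell(U^{-1})$, so that
  $\delta\ll\sqrt{\varepsilon}$. We may assume that $\delta$ is small. For
  $q\in Q$ and $P\in F$, set
  \begin{equation*}
    f(q,P):=d(qPq^{-1},\mathcal{C}_2).
  \end{equation*}
  Lemma~\ref{lem:basic} and Corollary~\ref{cor:round} with $H=F$ show that
  $d(A,\mathcal{C}_2)\ll\delta_2(A)$ for all $A\in G$. Two applications of
  Lemma~\ref{lem:basic}(2) then give
  \begin{equation}\label{eq:average}
    \mathbf{E}_{q\in Q}\mathbf{E}_{P\in F}f(q,P)\ll\delta_4(U).
  \end{equation}

  We will upgrade this to a bound for all $q$ and $P$. Set $m:=\ell-1$.
  By Lemma~\ref{lem:basic}(2) and conjugation by $U$,
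  \begin{equation}\label{eq:inverse}
    \mathbf{E}_{q_1,\dots,q_m\in Q}\mathbf{E}_{P\in F}\big|[q_m,\dots,q_1,P]\big|=\delta_\ell(U^{-1}).
  \end{equation}
  For $\omega\in\{0,1\}^m$, write $q_\omega:=\prod_iq_i^{\omega_i}$. By
  induction on $m$, the commutator in~\eqref{eq:inverse} is a product of
  the $2^m$ elements $(q_\omega Pq_\omega^{-1})^{\pm1}$, with each $\omega$
  occurring once. Conjugate by an arbitrary $q\in Q$ and solve for the
  factor with $\omega=\mathbf{0}$. Since $\mathcal{C}_2$ is a group, we get
  \begin{equation*}
    f(q,P)\leq\big|[q_m,\dots,q_1,P]\big|+\sum_{\omega\neq\mathbf{0}}f(qq_\omega,P).
  \end{equation*}
  For $\omega\neq\mathbf{0}$, the element $qq_\omega$ is uniformly
  distributed in $Q$. So~\eqref{eq:average} and~\eqref{eq:inverse} give
  $\mathbf{E}_{P\in F}f(q,P)\ll\delta$ for every $q\in Q$. By
  Corollary~\ref{cor:round} with $H=\mathcal{C}_2$, every $q\in Q$ is
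  within $O(\delta)$ of some $R_q\in\mathcal{C}_3$.

  It remains to show that $q\mapsto R_q$ is a homomorphism. Let
  $q,q'\in Q$ and $P\in F$, and consider the Clifford elements
  \begin{equation*}
    C:=R_{q'}PR_{q'}^{-1}\qquad\text{and}\qquad C':=R_{qq'}PR_{qq'}^{-1}.
  \end{equation*}
  Then $d(R_qC,C'R_q)\ll\delta$. Both $R_qC$ and $C'R_q$ lie in
  $\mathcal{C}_3$ by Lemma~\ref{lem:basic}(2), so they are equal by
  separation. As $P$ was arbitrary, $R_{qq'}^{-1}R_qR_{q'}$ centralizes $F$
  and so belongs to $F$. It is within $O(\delta)$ of $1$, and hence equals
  $1$. Lemma~\ref{lem:integrate} now gives $V\in G$ with
  $d(U,V)\ll\delta$ and $VFV^{-1}\subset\mathcal{C}_3$. That is,
  $V\in\mathcal{C}_4$.
\end{proof}

\end{document}
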